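# Quench between a Mott insulator of finite depth and a Lieb-Liniger liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the quasiparticle density produced when a Mott insulator is released into a repulsive Lieb-Liniger liquid, without neglecting the overlap between sites. For Wannier orbitals of any lattice depth and any integer filling, it is a series of explicit integrals that converges exponentially, uniformly in the rapidity and the coupling. When only neighboring orbitals overlap we obtain a closed form. For Gaussian orbitals in a deep lattice, the known coupling independent Gaussian acquires interference fringes, which reverse sign as the repulsion grows. These results follow from an operator formula for the conserved charges that holds at every repulsive coupling.

## I. Introduction

Experiments with ultracold atoms can follow a nearly isolated one dimensional Bose gas for long times, and find that it does not thermalize [1]. Its stationary state is instead described by a generalized Gibbs ensemble (GGE) [2], which remembers the distribution of the quasiparticle rapidities. This distribution can be measured by letting the gas expand along the tube [3]. Predicting it is the central step in solving a quench, and at finite interaction this has been possible for very few initial states.

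The gas is governed by the Lieb-Liniger Hamiltonian [4]

$$H=\int dx\,\{\partial_xb^\dagger\partial_xb+c\,b^\dagger b^\dagger bb\},\qquad c>0. \tag{1}$$

Its eigenstates are labelled by real rapidities $k_j$, and the GGE is specified by their density $\rho_p(k)$ [5]. We start from a Mott insulator with $n$ bosons on each of $M$ sites,

$$|\Phi\rangle\propto\prod_{j=1}^M b^\dagger(\varphi_j)^n|0\rangle,\qquad \varphi_j(x)=\varphi(x-jl), \tag{2}$$

where $b^\dagger(\varphi)=\int dx\,\varphi(x)b^\dagger(x)$. If $R_M(k)dk$ is the mean number of rapidities in $dk$, then

$$\rho_p(k)=\lim_{M\to\infty}\frac{R_M(k)}{Ml}. \tag{3}$$

Goldstein and Andrei [6] solved this quench for $n=1$ and Gaussian orbitals so narrow that their overlap can be ignored. By matching the moments $\sum_jk_j^m$ they found a Gaussian $\rho_p$, independent of $c$. They also suggested an extension to isolated few body clusters. Later studies of the work distribution [7] and of the overlaps with Bethe states [8] also assume a deep lattice.

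The method of moments cannot be continued to overlapping orbitals. A smooth wave function that is nonzero at contact lacks the cusp required by $H$. Then $\langle H^2\rangle$ diverges, and so does the fourth moment, as in the quench from a condensate [9]. That quench was solved using exact overlaps with Bethe states [10], but for the Mott state these are singular even at large $c$ [8]. In spin chains one avoids overlaps by using quasilocal charges [11]. Palmai and Konik [12] proposed such charges for the Lieb-Liniger gas and found their operator form through order $1/c$.

In this work we construct such charges at every $c>0$ and obtain three results, which to our knowledge are new.

1. For orthonormal Wannier orbitals of any depth and any filling, $\rho_p$ is given by the exponentially convergent series (25). It is analytic and self-averaging.
2. For nearest neighbor overlap of any strength and any filling, $\rho_p$ has the closed form (28).
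3. For the Gaussian state of Ref. [6], the leading correction is Eq. (33), with an error bound uniform in $c$.

Section II derives the formula for the charges. Sections III, IV and V establish the three results in this order, and Section VI concludes.

## II. Conserved charges

We work on the infinite line and return to the ring in Section III. In place of the moments we use the bounded charges

$$Q(z)=\sum_{j=1}^N\frac{1}{i(k_j-z)},\qquad z=k+i\eta,\quad\eta>0. \tag{4}$$

The quantity $\mathrm{Re}\langle Q\rangle/\pi$ is the rapidity distribution smoothed by a Lorentzian of width $\eta$. We regard a state as a function $\Psi(S)$ of the set $S$ of particle positions, so that $(b(x)\Psi)(S)=\Psi(S\cup x)$.

The Bethe functions with real rapidities are complete on the line [13]. It is therefore enough to consider their superpositions with smooth amplitudes, compactly supported away from coinciding rapidities. For $x_1<\dots<x_N$ such a state equals a Schwartz function $\phi$ on $\mathbb R^N$, obtained by using the same plane waves everywhere. It obeys

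$$(\partial_{j+1}-\partial_j)\phi=c\,\phi\quad\text{at }x_{j+1}=x_j. \tag{5}$$

This condition holds separately for each pair of plane waves related by exchanging the $j$th and $(j+1)$th rapidities. It is thus preserved by any function of the derivatives that is symmetric in $\partial_j$ and $\partial_{j+1}$.

Let $\nabla_j=\partial_j-iz$, so that $Q\Psi=\sum_j\nabla_j^{-1}\phi$. For $S=\{s_1<\dots<s_{N-m}\}$ and $s_a<x<s_{a+1}$, define

$$G_m(x;S)=\big(\nabla_{a+1}^{-1}\cdots\nabla_{a+m}^{-1}\phi\big)(s_1,\dots,s_a,\underbrace{x,\dots,x}_{m},s_{a+1},\dots), \tag{6}$$

with $G_0=\Psi$ and $G_{N+1}=0$. Then $Q\Psi=\int dx\,b^\dagger(x)G_1(x)$.

The function in Eq. (6) obeys Eq. (5) inside the block of $m$ coinciding arguments. There we may replace $\partial_{a+i}$ by $\nabla_{a+m}+iz-c(m-i)$. Summing over $i$ gives

$$\partial_xG_m(x;S)=\Big[izm-\frac c2m(m-1)\Big]G_m(x;S)+m\,G_{m-1}(x;S\cup x^+). \tag{7}$$

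Here $x^\pm$ denotes a particle just to the right or left of the block. Applying $\nabla_{a+1}-\nabla_{a+m+1}$ to a block of $m+1$ arguments gives in the same way

$$G_m(x;S\cup x^-)-G_m(x;S\cup x^+)=-cm\,G_{m+1}(x;S). \tag{8}$$

To solve these equations we introduce auxiliary levels $|m\rangle$, $m\ge1$, with level operator $\hat m$ and $J|m\rangle=\sqrt{cm(m-1)}\,|m-1\rangle$. Put $F=\sum_m\sqrt{c^{m-1}/m}\;G_m|m\rangle$ and $F^\pm(S)=F(x;S\cup x^\pm)$. Eqs. (7) and (8) become

$$\partial_xF=\big(iz\hat m-\tfrac12J^\dagger J\big)F+J^\dagger F^++|1\rangle\, b(x)\Psi,\qquad F^-=F^+-JF. \tag{9}$$

Consider a piecewise smooth solution without the source $|1\rangle b(x)\Psi$. Its norm changes both through $\partial_xF$ and because $x$ passes particles. The terms containing $J$ cancel, leaving

$$\frac{d}{dx}\|F\|^2=2\,\mathrm{Re}\langle F|\partial_xF\rangle+\|F^-\|^2-\|F^+\|^2=-2\eta\langle F|\hat m|F\rangle. \tag{10}$$

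In particular solutions are unique. The source free equation is solved by the string operator

$$U(x,y)=\;:\!\mathcal P\exp\int_y^xdu\,\big[iz\hat m-\tfrac12J^\dagger J+J^\dagger b(u)-Jb^\dagger(u)\big]\!:\,. \tag{11}$$

Here $\mathcal P$ places auxiliary matrices with larger $u$ to the left, and the colons normal order the bosons. For a given initial level and particle number, the Dyson series in the last two terms is a finite sum. Differentiating it gives the first equation in (9). The term $-Jb^\dagger$ switches on when $x$ passes a particle, which gives the second.

The string acts only on bosons in $(y,x)$, conserves $N+\hat m$, and obeys $U(x,y)=U(x,u)U(u,y)$. By Eq. (10),

$$\|U(x,y)\|\le e^{-\eta(x-y)}\qquad(\eta\ge0,\ \text{every }c>0). \tag{12}$$

Since $F\to0$ as $x\to-\infty$, we have $F(x)=\int_{-\infty}^xdy\,U(x,y)|1\rangle b(y)\Psi$. Writing $U_{m'm}=\langle m'|U|m\rangle$, we obtain

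$$Q(z)=\iint_{y<x}dx\,dy\;b^\dagger(x)\,U_{11}(x,y)\,b(y). \tag{13}$$

By Eq. (12) and Young's inequality the right side has norm at most $N/\eta$, so the identity extends to all states. If $\int\|b(x)\Psi\|dx<\infty$, dominated convergence allows $\eta\to0$. The rapidity distribution of a normalized state is then the continuous function

$$R(k)=\frac1\pi\,\mathrm{Re}\iint_{y<x}dx\,dy\,\langle\Psi|b^\dagger(x)U_{11}(x,y)b(y)|\Psi\rangle,\qquad z=k. \tag{14}$$

Between one particle states $a$ and $a'$, the string equals $e^{ik(x-y)}[\langle a|a'\rangle-\kappa_{aa'}(x,y)]$, where

$$\kappa_{aa'}(x,y)=2c\iint_{y<v<u<x}du\,dv\;\bar a(u)\,e^{(ik-c)(u-v)}a'(v). \tag{15}$$

As $c\to\infty$, a boson inside the string gives a factor $-1$, as in the Jordan-Wigner formula of Ref. [12].

For product states Eq. (14) reduces to quadratures. Let $|\beta)=\prod_jb^\dagger(\varphi_j)^{\beta_j}|0\rangle$, and let $W_m^{\alpha\beta}(x)$ be the overlap of $(\alpha|$ with the function $G_m(x)$ built from $|\beta)$. Denote one boson on site $j$ by $e_j$. Differentiating Eq. (11) and using $b(u)|\beta)=\sum_j\beta_j\varphi_j(u)|\beta-e_j)$ gives

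$$W_m^{\alpha\beta}(x)=m\int_{-\infty}^xdu\,e^{m[ik-c(m-1)/2](x-u)}\sum_j\Big[\beta_j\varphi_jW_{m-1}^{\alpha,\beta-e_j}-c\,\alpha_j\bar\varphi_jW_{m+1}^{\alpha-e_j,\beta}\Big](u), \tag{16}$$

with $W_0^{\alpha\beta}=(\alpha|\beta)$. Each step removes a boson, so the recursion terminates. With $\nu=(n,\dots,n)$,

$$R_M(k)=\frac{n}{\pi(\nu|\nu)}\,\mathrm{Re}\sum_j\int dx\,\bar\varphi_j(x)\,W_1^{\nu-e_j,\nu}(x). \tag{17}$$

This is exact for any integrable orbitals, orthogonal or not.

The construction draws on several known ideas. Eqs. (7) and (8) quantize the Riccati equation of the classical model. Related normal ordered series appear in the quantum inverse method [14] and in the Baxter operator [15]. Eq. (11) has the form of a quantum stochastic propagator [16], and describes an emitter in a chiral waveguide, a problem connected to the Bethe ansatz by Rupasov and Yudson [17]. Eq. (16) resembles the Fock state master equations of quantum optics [18].

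As a check, replace $b$ by $\sqrt\varrho$ and take the stationary solution of the hierarchy that decays at large $m$. This gives $\pi\rho_p=\sqrt{\varrho/c}\;\mathrm{Re}[I_{-2ik/c}(w)/I_{-1-2ik/c}(w)]$, with modified Bessel functions of argument $w=4\sqrt{\varrho/c}$. It is the condensate result of Ref. [10].

## III. Quasiparticle density

We now take the $\varphi_j$ to be orthonormal, with $|\varphi|,|\varphi'|\le Ce^{-\mu|x|}$. This holds for the lowest band Wannier functions of a sinusoidal lattice of any nonzero depth [19]. Below, $C$ and $\gamma$ are positive constants that may change from line to line. They depend on $\varphi$, $l$ and $n$, but not on $c$, $k$ or $M$.

Let $|\beta\rangle$ be a normalized Fock state in the Wannier basis, with all $\beta_j\le n$. For a finite set of sites $I$, let $|I-j\rangle$ have $n$ bosons on every site of $I$, with one removed at $j$. Eq. (14) reads $\pi R_M=\mathrm{Re}\sum_{ij}\Gamma_{ij}^{[1,M]}$, where

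$$\Gamma^I_{ij}=n\iint_{y<x}dx\,dy\,\bar\varphi_i(x)\varphi_j(y)\,\langle I-i|U_{11}(x,y)|I-j\rangle, \tag{18}$$

and $\Gamma^I_{ij}=0$ unless $i,j\in I$. We show first that long strings are suppressed, and then that distant sites do not matter.

### A. Long strings

The string can only move bosons to the right. The hole in Eq. (18), however, must be carried from $j$ to $i$, which for $i>j$ requires moving bosons to the left. To use this, let $r=x-y$, let $h(u)$ be the point of $[y,x]$ nearest to $u$, and let $X=\int h\,b^\dagger b$.

In each term of $U_{11}$, the sum of the created positions minus the sum of the annihilated positions is $\int_y^x(m-1)du$. Hence

$$U_{11}(x,y;z)=e^{\xi X}\big[e^{\xi r}U_{11}(x,y;z+i\xi)\big]e^{-\xi X}. \tag{19}$$

For $\eta\ge-\xi$ the bracket has norm at most $e^{-\eta r}$. Put $h_j=\langle\varphi_j|h|\varphi_j\rangle$. We claim that for $|\xi|\le\mu/8$,

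$$\|e^{\xi X}|\beta\rangle\|\le\exp\Big[\xi\sum_j\beta_jh_j+C\xi^2(1+r)\Big]. \tag{20}$$

The squared norm is the coefficient of $\prod_jt_j^{\beta_j}$ in $\prod_j\big(\sum_i\langle\varphi_i|e^{2\xi h}|\varphi_j\rangle t_i\big)^{\beta_j}$. Extracting it with an average $\mathbb E$ over independent uniform phases gives

$$\|e^{\xi X}|\beta\rangle\|^2=e^{2\xi\sum_j\beta_jh_j}\;\mathbb E\prod_j(1+u_j)^{\beta_j},\qquad u_j=\sum_iE_{ij}e^{i(\theta_i-\theta_j)}, \tag{21}$$

where $E_{ij}=\langle\varphi_i|e^{2\xi(h-h_j)}-1|\varphi_j\rangle$.

Let $d_jl$ be the distance from $jl$ to $[y,x]$. The difference $|h(u)-h(jl)|$ is at most $|u-jl|$, and vanishes for $|u-jl|<d_jl$. Therefore

$$|h_j-h(jl)|\le Ce^{-\gamma d_j},\qquad |E_{ij}|\le C|\xi|e^{-\gamma d_j-\gamma|i-j|},\qquad |E_{jj}|\le C\xi^2e^{-\gamma d_j}.$$

The last bound holds because the term linear in $\xi$ vanishes.

Now use $|1+u|\le e^{\mathrm{Re}\,u+|u|^2/2}$ in Eq. (21). The diagonal and quadratic terms contribute at most $C\xi^2(1+r)$ to the exponent. The remainder $Y=\sum_{i\ne j}\beta_j\,\mathrm{Re}[E_{ij}e^{i(\theta_i-\theta_j)}]$ has zero mean, and changes by at most $c_s=C|\xi|e^{-\gamma d_s}$ when $\theta_s$ is varied. The bounded difference inequality [20] gives $\mathbb Ee^Y\le\exp(\sum_sc_s^2/8)$, which proves Eq. (20).

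For $\xi>0$, Eqs. (19) and (20) bound the matrix element in Eq. (18) by

$$\exp[-\eta r-\xi(h_i-h_j)+C\xi^2(1+r)].$$

Moreover $h_i-h_j\ge r-|x-il|-|y-jl|-C$. We fix $\xi$ so small that $C\xi^2\le\xi/2$ and integrate against the orbitals, obtaining

$$|\Gamma^I_{ij}|\le Ce^{-\gamma|i-j|}\qquad\text{for }\eta\ge-\xi/4. \tag{22}$$

### B. Thermodynamic limit

Let $O$ be a bounded operator acting in a region $K$, and suppose that $\alpha_s=\beta_s<n$. Only the part of $\varphi_s$ inside $K$ fails to commute with $O$, so

$$\langle\alpha+e_s|O|\beta+e_s\rangle-\langle\alpha|O|\beta\rangle=\frac{\langle\alpha|[b(\varphi_s1_K),O]|\beta+e_s\rangle}{\sqrt{\beta_s+1}}. \tag{23}$$

By Bessel's inequality, $b(f)$ and $b^\dagger(f)$ applied to our Fock states have norm at most $\sqrt{n+1}\,\|f\|$. Filling an empty site $s$ thus changes the matrix element by at most $2n\sqrt{n+1}\,\|O\|\,\|\varphi_s1_K\|$.

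We take $O=U_{11}(x,y)$ at real $k$. Adding a site $s\ne i,j$ then changes $\Gamma^I_{ij}$ by an amount exponentially small in the distance from $s$ to the interval between $i$ and $j$. Combining this with Eq. (22), which also covers $s=i$ and $s=j$, gives

$$|\Gamma_{ij}^{I\cup s}-\Gamma_{ij}^I|\le Ce^{-\gamma\,\mathrm{diam}\{i,j,s\}}. \tag{24}$$

By translation invariance, with $R_0=0$,

$$\pi(R_{M+1}-2R_M+R_{M-1})=\mathrm{Re}\sum_{ij}\Big(\Gamma_{ij}^{[0,M]}-\Gamma_{ij}^{[1,M]}-\Gamma_{ij}^{[0,M-1]}+\Gamma_{ij}^{[1,M-1]}\Big).$$

Each summand can be bounded by Eq. (24) either with $s=0$ or with $s=M$. One of the two diameters is at least $M/2$, so the sum is exponentially small in $M$. We conclude that the limit (3) exists and that

$$\boxed{\;\rho_p=\frac1l\Big[R_1+\sum_{M=1}^\infty\big(R_{M+1}-2R_M+R_{M-1}\big)\Big],\qquad\Big|\rho_p-\frac{R_{M+1}-R_M}{l}\Big|\le Ce^{-\gamma M}.\;} \tag{25}$$

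Every term is given by Eqs. (16) and (17), and the bound holds for all real $k$ and all $c>0$. This is a linked cluster expansion, of the kind used numerically for lattice quenches [21]. Here its convergence requires no small parameter.

By Eq. (22), $R_M/M$ continues to a uniformly bounded analytic function in the strip $|\mathrm{Im}\,k|<\xi/4$. Vitali's theorem shows that $\rho_p$ is analytic in this strip, whose width does not depend on $c$. At fixed $c$ the energy per site is bounded, so no weight escapes to large $k$ and $\int\rho_p\,dk=n/l$.

### C. Fluctuations and boundary conditions

For $\rho_p$ to specify a single macrostate, the fluctuations of $Q/M$ must vanish. Fix $\eta>0$. Dropping strings longer than $r$ changes $Q$ by at most $Ne^{-\eta r}/\eta$ in norm.

What remains is $\sum_aq_a$, where $q_a$ collects the terms with $al<x<(a+1)l$. The operator $q_a$ acts in an interval $K_a$, conserves the number $N_a$ of bosons there, and obeys $\|q_a\Psi\|\le\|N_a\Psi\|/\eta$. The bound

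$$\|b(x_1)\cdots b(x_m)\Phi\|\le\prod_i\Big(\sqrt n\sum_{j=1}^M|\varphi_j(x_i)|\Big)$$

controls all moments of $N_a$. Restricting to $1\le a\le M$ and $N_a\le P$ therefore changes $\sum_aq_a\Phi$ by $O(M/P+1)$ at fixed $r$ and $\eta$.

The restricted operators are bounded. In the covariance of $q_a$ and $q_{a'}$, Eq. (23) lets us empty all sites far from $K_a\cup K_{a'}$ with arbitrarily small error. As $|a-a'|\to\infty$, the remaining state approaches in norm a product of states on two disjoint half lines. The covariance thus tends to zero, uniformly in $M$.

Letting $M$, $P$ and $r$ grow in that order shows that the variance of $Q/M$ vanishes. The functions $(k-z)^{-1}$ and their conjugates span a dense set of the continuous functions $f$ vanishing at infinity. Hence $(Ml)^{-1}\sum_jf(k_j)\to\int f\rho_p\,dk$ in probability for every such $f$.

The same conclusion holds on a ring $[0,L]$, where the Bethe states are also complete [22]. The derivation of Eq. (9) is unchanged, and the Bethe equations give $F(L)=F(0)$. By Eq. (12),

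$$\|F(0)\|\le\frac{1}{1-e^{-\eta L}}\int_0^Ldy\,e^{-\eta(L-y)}\|b(y)\Psi\|,$$

which is $O(1)$ at bounded density. The extra term $U(x,0)F(0)$ changes $Q\Psi$ inside the interval by at most $\sqrt{N/2\eta}\,\|F(0)\|=o(N)$.

We place the state (2) on the ring by cutting its tails $\sqrt M$ sites beyond each end, which changes it by $o(1)$ in norm. The diagonal ensemble on the ring therefore concentrates on Bethe states with density (25).

## IV. Nearest neighbor overlap

Suppose that a string passes a point in level $m$. Then the ket has exactly $m\ge1$ more bosons to the left of that point than the bra. A string therefore cannot cross a gap between disjoint orbitals, and in that case $\rho_p=R_1/l$ for any filling. For $n=1$ this is the result of Ref. [6], and for $n>1$ it is the extension suggested there.

Now let $\varphi$ be any normalized orbital that vanishes for $|x|\ge l$. It need not be orthogonal to its neighbors. On the bond $0<u<l$ only the pieces $f(u)=\varphi(u)$ and $g(u)=\varphi(u-l)$ are present, and we take both to be nonzero.

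Let $s_j\in\{0,\dots,n\}$ count the bosons of site $j$ that lie to the left of $jl$. The binomial theorem gives

$$|\Phi\rangle\propto\sum_{s_1,\dots,s_M}\bigotimes_{j=0}^M|s_j,s_{j+1}\rangle,\qquad|s,s'\rangle=\binom n{s'}b^\dagger(f)^{n-s}b^\dagger(g)^{s'}|0\rangle, \tag{26}$$

with $s_0=n$ and $s_{M+1}=0$. Different sequences have different particle numbers on the bonds and are orthogonal. The squared norm is therefore $(T^{M+1})_{n0}$, with $T_{ss'}=\langle s,s'|s,s'\rangle>0$. Let $\Lambda$ be the Perron eigenvalue of $T$, with left and right eigenvectors normalized by $u^Tv=1$.

At a site crossed by the string, the ket and bra carry a pair $\mathbf s=(s,\bar s)$ with $m=s-\bar s\ge1$. A bond may be crossed by the string, contain its beginning, contain its end, or contain all of it. The corresponding matrices are

$$\begin{aligned}
\mathcal T_{\mathbf s\mathbf s'}&=\langle\bar s,\bar s'|U_{m'm}(l,0)|s,s'\rangle,\\
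\mathcal A_{s\mathbf s'}&=\int_0^ldy\,\langle s,\bar s'|U_{m'1}(l,y)b(y)|s,s'\rangle,\\
\mathcal B_{\mathbf ss'}&=\int_0^ldx\,\langle\bar s,s'|b^\dagger(x)U_{1m}(x,0)|s,s'\rangle,\\
\mathcal D_{ss'}&=\iint_{0<y<x<l}dx\,dy\,\langle s,s'|b^\dagger(x)U_{11}(x,y)b(y)|s,s'\rangle .
\end{aligned} \tag{27}$$

Each entry is a finite sum of integrals of $f$, $g$ and exponentials. Eq. (14) becomes

$$\pi\,(T^{M+1})_{n0}\,R_M=\mathrm{Re}\Big[\sum_{a+e=M}T^a\mathcal DT^e+\sum_{a+d+e=M-1}T^a\mathcal A\,\mathcal T^d\mathcal BT^e\Big]_{n0}.$$

The entries of $\mathcal T^d$ are matrix elements of the contraction $U(dl,0)$, in which the bra never has $\bar s=n$. Let $\bar T$ be $T$ with row and column $n$ deleted. Then $|(\mathcal T^d)_{\mathbf s\mathbf s'}|^2\le(T^d)_{ss'}(\bar T^d)_{\bar s\bar s'}$.

The Perron eigenvalue of $\bar T$ is strictly smaller than $\Lambda$. Hence $(\mathcal T/\Lambda)^d$ decays exponentially, uniformly in $k$ and $c$. Since $T^a/\Lambda^a\to vu^T$ exponentially, we obtain

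$$\boxed{\;\rho_p(k)=\frac1{\pi l\Lambda}\,\mathrm{Re}\;u^T\big[\mathcal D+\mathcal A(\Lambda-\mathcal T)^{-1}\mathcal B\big]v.\;} \tag{28}$$

At unit filling this can be written out completely. With $q=\langle f|g\rangle$,

$$T=\begin{pmatrix}\|f\|^2&\|f\|^2\|g\|^2+|q|^2\\1&\|g\|^2\end{pmatrix},\qquad\Lambda=\frac{1+\sqrt{1+4|q|^2}}2 .$$

The eigenvectors are $u\propto(1,\Lambda-\|f\|^2)$ and $v\propto(\Lambda-\|g\|^2,1)$, and $\mathcal T$ is a single number $t$. Using Eq. (15) we find

$$\rho_p(k)=\frac{1}{\pi l\Lambda(2\Lambda-1)}\,\mathrm{Re}\Big[D+\frac{AB}{\Lambda-t}\Big], \tag{29}$$

where

$$\begin{aligned}
t&=e^{ikl}[q-\kappa_{fg}(l,0)],\\
A&=\int_0^ldy\,e^{ik(l-y)}\big\{g(y)[\Lambda-\kappa_{ff}(l,y)]+f(y)[q-\kappa_{fg}(l,y)]\big\},\\
B&=\int_0^ldx\,e^{ikx}\big\{\bar f(x)[\Lambda-\kappa_{gg}(x,0)]+\bar g(x)[q-\kappa_{fg}(x,0)]\big\},\\
D&=\iint_{0<y<x<l}dx\,dy\,e^{ik(x-y)}\big\{\bar f(x)f(y)[\Lambda-\kappa_{gg}]+\bar g(x)g(y)[\Lambda-\kappa_{ff}]\\
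&\hspace{9em}+\bar g(x)f(y)[q-\kappa_{fg}]+\bar f(x)g(y)[\bar q-\kappa_{gf}]\big\}.
\end{aligned} \tag{30}$$

In $D$ every $\kappa$ has arguments $(x,y)$. With $\hat f(p)=\int e^{-ipx}f\,dx$, the first line is

$$t=e^{ikl}\int\frac{dp}{2\pi}\,\overline{\hat f(p)}\,\hat g(p)\,\frac{p-k+ic}{p-k-ic}.$$

It is the two body scattering amplitude averaged over the overlap of neighboring orbitals.

At $c=0$ all $\kappa$ vanish. Let $\hat\varphi_\pm$ be the Fourier transforms of the right and left halves of $\varphi$. Then $A=\Lambda\hat\varphi_-+t\hat\varphi_+$, $B=\Lambda\hat\varphi_+^*+t\hat\varphi_-^*$ and $\mathrm{Re}\,D=\frac\Lambda2(|\hat\varphi_+|^2+|\hat\varphi_-|^2)+\mathrm{Re}(t\hat\varphi_+\hat\varphi_-^*)$. Eq. (29) reduces to

$$\rho_p(k)=\frac{|\hat\varphi(k)|^2}{2\pi l(2\Lambda-1)}\,\mathrm{Re}\,\frac{\Lambda+t}{\Lambda-t}, \tag{31}$$

which is the momentum distribution of the state, as it must be.

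## V. Gaussian orbitals

We return to the state of Ref. [6], with $n=1$ and $\varphi(x)=(\pi\sigma/2)^{-1/4}e^{-x^2/\sigma}$. Neighboring orbitals have overlap $\epsilon=e^{-l^2/2\sigma}$, which we take to be small. In this section the constants are numerical. We first cut the orbital at $|x|=l$, so that Eq. (29) applies, and then restore the tails.

On the bond, $f$ decreases and $g$ increases. They satisfy

$$\int_v^lf\le C\sqrt\sigma f(v),\qquad\int_0^vg\le C\sqrt\sigma g(v),\qquad\int f^2g=\int fg^2\le C\sigma^{-1/4}\epsilon^{4/3}.$$

The kernel $2ce^{-c(u-v)}$ in Eq. (15) has integral 2 for every $c$. Taking absolute values inside all integrals and using $f(u)\le f(v)$, we get

$$\int dy\,\big\{g(y)|\kappa_{ff}(l,y)|+f(y)|\kappa_{fg}(l,0)-\kappa_{fg}(l,y)|\big\}\le C\sqrt\sigma\int f^2g\le C\sigma^{1/4}\epsilon^{4/3}. \tag{32}$$

The mirror image estimate holds for the terms in $B$, and these two estimates also control the first three terms of $D$. The term with $\kappa_{gf}$ is at most $C\sigma\|g\|_\infty\int f^2g$.

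We may therefore drop $\kappa_{ff}$, $\kappa_{gg}$ and $\kappa_{gf}$, and replace $\kappa_{fg}(x,y)$ by $\kappa_{fg}(l,0)$. The error in $l\rho_p$ is $O(\sqrt\sigma\,\epsilon^{4/3})$. Since $|t|\le3q$, replacing $\bar q$ by $e^{ikl}\bar t$ in the last term of $D$ costs only $O(\sqrt\sigma\,\epsilon^2)$.

Eq. (29) then takes the form (31), with the interacting $t$. Using $\Lambda=1+O(\epsilon^2)$, and extending the Gaussian integrals to the whole line with error $O(\epsilon^2)$, we find

$$\boxed{\;\rho_p(k)=\frac1l\sqrt{\frac\sigma{2\pi}}\,\Big\{e^{-\sigma k^2/2}\big[1+2\,\mathrm{Re}\,t(k)\big]+O(\epsilon^{4/3})\Big\},\;} \tag{33}$$

$$t(k)=\epsilon\,e^{ikl}\big[1-c\sqrt{2\pi\sigma}\,e^{w^2}\mathrm{erfc}(w)\big],\qquad w=\sqrt{\frac\sigma2}\Big(c+\frac l\sigma-ik\Big). \tag{34}$$

The remainder is uniform in $k$ and $c$.

To restore the tails we use a renewal decomposition, like that used for the Laughlin state in Ref. [23]. Multiply the part of $\varphi$ with $|x|>l$ by a complex number $\lambda$ in the ket and by $\bar\lambda$ in the bra. All matrix elements are then analytic in $\lambda$.

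Split each orbital into pieces lying in cells of length $l$ centered on the sites. A term in the ket is labelled by the displacement $d_j$ of each boson from its own cell. Its norm is at most $\prod_j\omega_{d_j}$, where $\omega_d$ is $\sqrt{2|d|+1}$ times the norm of the corresponding piece. Indeed, $m$ bosons in one cell give a factor of at most $\sqrt{m!}$, and the $i$th smallest of their displacements obeys $2|d|+1\ge i$.

For each pair of terms in the bra and ket, break the chain at every cell boundary that no displacement crosses. Matrix elements factorize there, and no string can pass. Let $z_m$ and $r_m(k)$ be the total contributions of an unbroken block of $m$ sites to the squared norm and to Eq. (14).

The displacements in such a block have total length at least $m-1$. Also $\int\|b(x)\Psi\|dx\le m\sqrt l\,\|\Psi\|$ for each term $\Psi$. So for any $\theta>1$,

$$|z_m|,\ \frac{|r_m(k)|}{lm^2}\le\theta^{1-m}\Big(\sum_d\omega_d\theta^{|d|}\Big)^{2m}. \tag{35}$$

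Fix a large $\theta$. For small $\epsilon$ and a small constant $c_0$, the bracket is at most 2 throughout the disc $|\lambda|\le c_0\epsilon^{-2}$, and $z_1$ is close to 1.

Put $z(\zeta)=\sum z_m\zeta^m$ and $r(\zeta)=\sum r_m\zeta^m$. By Rouché's theorem, $1-z(\zeta)$ has exactly one zero $\zeta_0$ in $|\zeta|<3$, and it lies near 1. The two end blocks obey the same bounds, so their generating functions do not vanish at $\zeta_0$.

The generating functions in $M$ of the squared norm and of the unnormalized $R_M$ contain $(1-z)^{-1}$ and $r\,(1-z)^{-2}$, respectively. Comparing the poles shows that the limit (3) exists and equals

$$\rho_p(k)=\frac{r(\zeta_0)}{l\,\zeta_0\,z'(\zeta_0)}. \tag{36}$$

This expression is analytic and uniformly bounded in the disc. By the Schwarz lemma its values at $\lambda=0$ and $\lambda=1$ differ by $O(\epsilon^2)$, which is smaller than the remainder in Eq. (33). Thus Eq. (33) holds for the full Gaussian orbitals.

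The leading term of Eq. (33) is the Gaussian of Ref. [6], with the prefactor fixed by $\int\rho_p\,dk=1/l$. For $\sigma\ll l^2$ the correction simplifies to

$$t(k)=\epsilon\,e^{ikl}\Big[\frac{l/\sigma-c-ik}{l/\sigma+c-ik}+O(\sigma/l^2)\Big].$$

The Gaussian is modulated by $1+2\epsilon\cos kl$ at weak coupling and by $1-2\epsilon\cos kl$ at strong coupling. The fringes reverse at $c\approx l/\sigma$. The dependence on the interaction thus appears already at first order in the overlap.

## VI. Conclusions

We have expressed the conserved charges of the repulsive Lieb-Liniger gas through a string operator whose norm is bounded independently of the coupling. This gave the exact quasiparticle density after the release of a Mott insulator of Wannier orbitals at any depth and filling. It also gave a closed form for nearest neighbor overlap, and the first correction for Gaussian orbitals. The known exact formulas for local correlations in a GGE [24] need only $\rho_p$ as input, so they apply to all these states.

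We have not proved that local observables relax to the GGE, which remains the usual assumption. We have also used the product state (2), rather than the interacting ground state in the lattice. For nonorthogonal Gaussians, Eq. (17) is exact at every width, but the thermodynamic limit was established only for deep lattices.

Since the rapidity distribution is conserved, comparing it with experiment does not rely on the GGE. It can be measured by expansion along the tube [3], and the phase of its fringes probes the two body scattering amplitude.
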